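\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,hyperref}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}

\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Cor}{Cor}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\HH}{H}
\newcommand\FF{\mathbb{F}}
\newcommand\PP{\mathbb{P}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\QQ{\mathbb{Q}}
\newcommand\RR{\mathbb{R}}
\newcommand\Gm{\mathbb{G}_{\mathrm m}}
\newcommand\Ad{\mathbf{A}}
\newcommand\Qbar{\overline{\QQ}}
\newcommand\sU{\mathcal{U}}
\newcommand\sH{\mathcal{H}}
\newcommand\sK{\mathcal{K}}
\newcommand\bs{\mathbf{s}}
\newcommand\bo{\mathbf{o}}
\newcommand\bx{\mathbf{x}}
\newcommand\fw{\mathfrak{w}}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
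\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\begin{document}
\title{Strong approximation for conic log K3 surfaces with nodal boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assuming Schinzel's hypothesis, we show that the Brauer--Manin obstruction and a condition at the real place govern the integral Hasse principle and strong approximation for the complement of an irreducible nodal anticanonical curve in a conic bundle.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Cubic equations in three variables}

Let $f\in\ZZ[x,y,z]$ be a cubic polynomial. Write $\sU$ for the scheme $f=0$ and $U$ for its generic fibre. Let $X\subset\PP^3_\QQ$ be the closure of $U$, and let $D=X\setminus U$ be the curve at infinity. Typically $U$ is a \emph{log K3 surface}, and no criterion is known for it to have an integer point.

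The Brauer--Manin obstruction supplies a necessary condition, but in the best understood families it does not describe the integer points. Bright and Loughran \cite[Thm.~1.9]{BL} proved that the Erd\H{o}s--Straus surfaces
\begin{equation}\label{eqn:ES}
4u_1u_2u_3=n(u_1u_2+u_1u_3+u_2u_3)
\end{equation}
fail strong approximation in a way which the Brauer group does not explain. The same is true of Markoff surfaces, where even the integral Hasse principle can fail with no Brauer--Manin obstruction \cite{CTWX,LM}.

In this paper we find a large class of log K3 surfaces for which the Brauer--Manin obstruction is the only one. Like the theorem of Colliot-Th\'el\`ene and Sansuc on rational points of conic bundles \cite{CTS82}, our main results are conditional on Schinzel's hypothesis \cite{SS}:
\begin{enumerate}
\item[(H)] \emph{If $f_1,\dots,f_r\in\ZZ[x]$ are irreducible with positive leading coefficients, and no prime divides every value of their product, then they are simultaneously prime at infinitely many positive integers.}
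\end{enumerate}
For a connected component $U_0$ of $U(\RR)$, we call the image of $(U_0\times U(\Ad_f))^{\Br}$ in the finite adelic points $U(\Ad_f)$ the \emph{Brauer--Manin set of $U_0$}.

\begin{theorem}\label{thm:cubic}
Assume \textup{(H)}. Suppose that $X$ is smooth and contains a line over $\QQ$, and that $D$ is an irreducible cubic with a node. Then for every non-compact connected component $U_0$ of $U(\RR)$, the set $U(\QQ)\cap U_0$ is dense in the Brauer--Manin set of $U_0$.
\end{theorem}

A compact component contains only finitely many integer points, so the real condition cannot be omitted. The line need not contain an integer point, and there is no restriction on the Galois action on the remaining $26$ lines. Every smooth cubic surface with a rational line has plane sections of the required kind, namely its tangent sections at general rational points. In particular $U$ need not be $\QQ$-rational. In terms of the equation, we obtain the following.

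\begin{corollary}\label{cor:cubic}
Under the hypotheses of Theorem \ref{thm:cubic}, the following are equivalent.
\begin{enumerate}
\item The equation $f=0$ has infinitely many integer solutions.
\item $(U_0\times\prod_p\sU(\ZZ_p))^{\Br}\neq\emptyset$ for some non-compact component $U_0$.
\item For every $N$ whose prime factors are all sufficiently large, each solution modulo $N$ is the reduction of an integer solution.
\end{enumerate}
\end{corollary}

By contrast, for \eqref{eqn:ES} the reduction map modulo $p$ is surjective for only finitely many primes $p$ \cite[\S3]{BL}.

\subsection{Geometric interpretation}

The planes through the line make $X$ into a conic bundle, and Theorem \ref{thm:cubic} comes from a result on conic bundles with any number of singular fibres.

\begin{theorem}\label{thm:main}
Assume \textup{(H)}. Let $X\to\PP^1_\QQ$ be a smooth projective conic bundle surface with at least three geometric singular fibres. Let $D\in|-K_X|$ be a singular curve which is integral over $\QQ$ and has only nodes, and put $U=X\setminus D$. Let $U_0$ be a connected component of $U(\RR)$ whose closure contains a smooth point of $D$. Then $U(\QQ)\cap U_0$ is dense in the Brauer--Manin set of $U_0$.
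\end{theorem}

The full Brauer group is used here, including its transcendental elements. It is finite modulo constants (Proposition \ref{prop:finite}).

\begin{remark}
The integrality of $D$ is essential. The function $u_1/u_2$ exhibits the desingularisation of \eqref{eqn:ES} as a conic bundle minus two rational sections which cross twice, and its integer points are not Zariski dense \cite[\S3]{BL}. For this surface the fibres are torsors under $\Gm$, and $\Gm(\ZZ)$ is finite. Our proof depends on the units of a real quadratic field. It gives no information on the Erd\H{o}s--Straus conjecture itself, nor on surfaces with smooth $D$.
\end{remark}

The closest earlier work is that of Harpaz \cite{Har19}, continued by Uppal \cite{Upp}. Harpaz gives unconditional sufficient conditions for an $S$-integral point on certain log K3 surfaces $a(s,t)x^2+b(s,t)y^2=1$ with smooth boundary. The fibres there are torsors of order $2$, which allows a $2$-descent. Gundlach \cite{Gun} and Mitankin \cite{Mit} use (H) to find integer points on certain affine Ch\^atelet surfaces, which are log rationally connected. The fibration theorems of \cite{CTX,CTH} require fibres which satisfy strong approximation. For log K3 surfaces, Zariski density and the Hilbert property are known in many cases where suitable integer points are given in advance \cite{AL,Beu,Coc,HT}. Wei \cite{Wei} proves an analogue of Theorem \ref{thm:cubic} for Campana points of finite weight. We know of no earlier theorem, conditional or not, giving strong approximation with Brauer--Manin obstruction for a non-rational log K3 surface.

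The difficulty is that an affine conic satisfies neither the integral Hasse principle nor strong approximation. The obstruction lies in the class group of a quadratic order which varies with the fibre, and for us it need not be $2$-torsion. We proceed in three stages.
\begin{enumerate}
\item As $D$ has geometric genus $0$, a quadratic twist of its normalisation parametrises fibres belonging to a single real quadratic field. We choose the twist so that no new Brauer--Manin obstruction appears.
\item The conductor of the order still varies. We use (H) to make a fixed unit almost a primitive root modulo each large prime factor of the conductor, which bounds the class group.
\item We make the fibre degenerate to high order at some auxiliary primes. This gives enough freedom to remove every character of the class group which does not come from the Brauer group of the surface.
\end{enumerate}
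Several ingredients have antecedents. Schinzel and Sierpi\'nski \cite{SS} observed that (H) produces primitive roots. Extra prime factors are used to control a fixed class group in \cite{Gun,Mit}. Proposition \ref{prop:spec} is a variant of Harari's specialisation theorem \cite{Har94}. Proposition \ref{prop:fibre} adapts the fibration method of \cite{CTSD,Har94}, and its combination of (H) with non-vertical Brauer classes follows the idea of Harpaz, Wei and Wittenberg \cite{HWW}.

\subsection*{Outline of the paper}
In \S2 we describe the fibres of $U$ and study the Brauer groups of a family of double covers. In \S3 we explain how to select a fibre; this is the only place where (H) is applied. In \S4 we prove strong approximation when the quadratic field is constant, and deduce the results stated above.

\subsection*{Notation}
We write $\Ad$ for the adeles of $\QQ$, $\omega\colon\Gal(\Qbar/\QQ)\to\widehat\ZZ^*$ for the cyclotomic character, and $k_m$ for the residue field of a closed point $m\in\PP^1$. The \emph{field of constants} of an integral variety is the algebraic closure of the ground field in its function field. Calligraphic letters $\sU,\mathcal V,\mathcal Y$ denote integral models. The space $V(\Ad)_\bullet$ is $V(\Ad)$ with $V(\RR)$ replaced by its set of connected components. We shall use twice that
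\begin{equation}\label{eqn:H3}
\HH^3(\QQ(\tau),\Gm)=0,
\end{equation}
where $\tau$ is an indeterminate \cite[p.~241]{Har94}.

\section{Geometry of affine conic bundles}

\subsection{The fibres}\label{sec:fibres}

Take a family of reduced conics in a $\PP^2$-bundle over $\PP^1_\QQ$, with smooth generic fibre. Remove its intersection with a family of lines, which we assume to be finite and generically \'etale over $\PP^1$. If the resulting surface $V$ is smooth, we call $\pi\colon V\to\PP^1$ an \emph{affine conic bundle}. Locally on $\PP^1$ it has an equation
\begin{equation}\label{eqn:local}
\tfrac12\bx^{\mathsf T}A\bx+\mathbf b^{\mathsf T}\bx+c=0,\qquad \bx\in\mathbb A^2,
\end{equation}
with $A$ symmetric and nowhere zero. The discriminant $\delta$ of the removed double cover is a binary form, locally equal to $-\det A$ up to the square of a unit.

If $\delta(m)\neq0$, the fibre over $m$ is either smooth or geometrically two lines meeting in a point; in the latter case we call it a \emph{cross}. If $\delta(m)=0$, it is geometrically a parabola or two parallel lines, so again smooth. In each case the field of constants $L_m$ of a component has degree at most $2$ over $k_m$. For a cross, $L_m=k_m(\sqrt{\delta(m)})$.

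The surface $U$ of Theorem \ref{thm:main} is an affine conic bundle, by the relative anticanonical embedding of $X$. As $D$ has arithmetic genus $1$, the form $\delta$ is a quartic, whose double roots lie below the nodes of $D$. There are thus two cases:
\begin{equation}\label{eqn:cases}
\text{(I)}\quad\delta=dQ^2,\qquad\qquad\text{(II)}\quad\delta=l^2Q.
\end{equation}
Here $Q$ is a separable quadratic form, $d$ is a non-square integer, and $l$ is a linear form not dividing $Q$. A component of a singular fibre of $X$ has intersection number $1$ with $D$, so it contains no node of $D$. Hence the fibres over the double roots of $\delta$ are parabolas. There are at most two simple roots, so $U$ has a cross.

\subsection{The torus action}

Suppose that $V$ is an affine conic bundle with $\delta=d\rho^2$. Let $T$ be the torus $\alpha^2-d\beta^2=1$. The smooth fibres with $\rho\neq0$ are torsors under $T$. To write down the action, put $J=\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$, so that $(JA)^2=d\rho^2$ in a suitable chart. Then $(\alpha,\beta)$ acts by the matrix $\alpha+\beta JA/\rho$ about the centre of \eqref{eqn:local}, that is, by
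\begin{equation}\label{eqn:action}
\bx\mapsto\bx+\frac{\beta}{\rho}\,\mathbf u+\frac{\alpha-1}{d\rho^2}\,JA\mathbf u,\qquad\mathbf u=J(A\bx+\mathbf b).
\end{equation}

\begin{lemma}\label{lem:action}
The following holds for almost all primes $p$. Let $\bs\in\ZZ_p^2$ be primitive, with $\rho(\bs)\ne0$ and smooth fibre above it. Let $I$ be the set of points of $\mathcal V(\ZZ_p)$ in this fibre.
\begin{enumerate}
\item If $v_p(\rho(\bs))=0$, then $I$ is stable under $T(\ZZ_p)$.
\item If $v_p(\rho(\bs))=1$, then $I$ is stable under $\ker(T(\ZZ_p)\to T(\FF_p))$.
\item Suppose that $d$ is a square in $\QQ_p$, and that $[\bs]$ is congruent modulo $p^e$, with $e\geq1$, to a $\QQ_p$-point lying below a cross. Let $\varpi_p$ correspond to $p$ under $T(\QQ_p)\cong\QQ_p^*$. Then for each $y\in I$ there are $e+1$ consecutive integers $j$ with $\varpi_p^jy\in I$.
\end{enumerate}
\end{lemma}
\begin{proof}
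Parts (1) and (2) follow from \eqref{eqn:action}. In (2) we have $p\mid\beta$, and $\alpha-1=d\beta^2/(\alpha+1)$ is divisible by $p^2$. In (3), an integral affine change of coordinates turns \eqref{eqn:local} into $x_1x_2=\gamma$ with $v_p(\gamma)\ge e$. The torus then acts by $(x_1,x_2)\mapsto(tx_1,t^{-1}x_2)$.
\end{proof}

\subsection{Brauer group}

\begin{lemma}\label{lem:coh}
Let $V$ be an affine conic bundle with a cross and with $\delta=d\rho^2$. Then $\HH^1(\overline V,\ZZ/n\ZZ)=0$ for all $n$, and the group of Galois-invariant elements of $\Br\overline V$ is finite.
\end{lemma}
\begin{proof}
Over $\Qbar$ there is a dense open subset $C\times\Gm\subset\overline V$, with $C$ open in $\mathbb A^1$ and coordinates $(\tau,\xi)$. A cyclic \'etale cover of degree $n$ is given there by an $n$th root of some $\xi^jh(\tau)$ whose divisor on $\overline V$ is divisible by $n$. The valuations of $\xi$ along the two lines of a cross differ by $1$, so $n\mid j$. All fibres are reduced and non-empty, so $h$ is then an $n$th power.

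The group $\Br\overline V$ embeds in $\Br(C\times\Gm)$. By the K\"unneth formula this is a finite sum of copies of $\QQ/\ZZ(-1)$ over a suitable number field, so it has finitely many invariants.
\end{proof}

The first assertion implies that $\overline V$ has no non-constant units and that the finitely generated group $\Pic\overline V$ is torsion free.

In case (II) of \eqref{eqn:cases}, we introduce the conics and surfaces
\[
H^d\colon\ dr^2=Q(s,t),\qquad V^d=U\times_{\PP^1}H^d\qquad(d\in\QQ^*).
\]
Let $\iota$ be the involution $r\mapsto-r$, so that $V^d$ is the quadratic twist of $V^1$ by $\iota$. The surface $V^d$ is smooth, because $U\to\PP^1$ is smooth above the roots of $Q$. If $H^d\cong\PP^1$, then $V^d\to H^d$ is an affine conic bundle with a cross. Its discriminant is $d(lr)^2$, and $lr$ has four distinct zeros. In particular Lemma \ref{lem:coh} applies to $V^1$.

\begin{proposition}\label{prop:finite}
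For $U$ as in Theorem \ref{thm:main}, the group $\Br U/\Br\QQ$ is finite.
\end{proposition}
\begin{proof}
The conclusions of Lemma \ref{lem:coh} hold for $U$. This is clear in case (I). In case (II) the double cover $\overline V{}^1\to\overline U$ is ramified, hence surjective on fundamental groups. Moreover the kernel of $\Br\overline U\to\Br\overline V{}^1$ lies in the finite group $(\Br\overline U)[2]$. Now $\HH^1(\QQ,\Pic\overline U)$ is finite, and the Hochschild--Serre spectral sequence gives the result.
\end{proof}

\subsection{The family of twists}\label{sec:twists}

We remain in case (II). Let $Y$ be a desingularisation of $(V^1\times H^1)/\langle\iota\times\iota\rangle$ which is an isomorphism over the smooth locus. The projections give morphisms
\[
g\colon Y\to U,\qquad h\colon Y\to H^1/\iota=\PP^1.
\]
If $d=Q(\bs)\neq0$, then the fibre of $h$ over $[\bs]$ is $V^d$.

\begin{lemma}\label{lem:Y}
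The morphism $g$ is proper, is surjective on $\QQ_v$-points for every $v$, and induces a surjection $\Br U\to\Br Y$. Each fibre $h^{-1}(m)$ has a component of multiplicity $1$ whose field of constants has degree at most $2$ over $k_m$.
\end{lemma}
\begin{proof}
Properness is clear. The graph of $V^1\to H^1$ gives a rational section $\mathfrak s$ of $g$ with $h\circ\mathfrak s=\pi$. By properness it is defined in codimension $1$. The Lang--Nishimura lemma gives the surjectivity on local points. The generic fibre of $g$ is a conic with a point, so each $\beta\in\Br Y$ comes from $\Br\QQ(U)$. The class it comes from is $\mathfrak s^*\beta$, which lies in $\Br U$ by purity.

Let $x$ be a generic point of $\pi^{-1}(m)$. As $\pi$ is smooth at $x$, the map $h$ is smooth at $\mathfrak s(x)$. The field of constants of the component through $\mathfrak s(x)$ embeds in $L_m$.
\end{proof}

\begin{proposition}\label{prop:spec}
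There are a dense open $C\subset\PP^1\setminus\{Q=0\}$, a finite subgroup $B\subset\Br h^{-1}(C)$ and a finite set of places $S_0$ with the following property. Let $[\bs]\in C(\QQ)$ and $d=Q(\bs)$. If $\QQ(\sqrt d)$ is ramified at two primes outside $S_0$, then $B$ surjects onto $\Br V^d/\Br\QQ$.
\end{proposition}
\begin{proof}
Put $\sH=\HH^2(\overline V{}^1,\QQ/\ZZ(1))$, a module for $\Gamma=\Gal(\Qbar/\QQ)\times\langle\iota\rangle$. There is an exact sequence
\[
0\to\Pic\overline V{}^1\otimes\QQ/\ZZ\to\sH\to\Br\overline V{}^1\to0.
\]
By Lemma \ref{lem:coh} and the finiteness of $\HH^1(\Gamma,\Pic\overline V{}^1)$, the image $\sH_0$ of $(\Pic\overline V{}^1)^\Gamma\otimes\QQ/\ZZ$ has finite index in $\sH^\Gamma$.

For a form $V$ of $V^1$ over a field $F$, the vanishing of $\HH^1$ in Lemma \ref{lem:coh} gives an exact sequence
\begin{equation}\label{eqn:HS}
\Br F\to\HH^2(V,\QQ/\ZZ(1))\to\sH^{\Gal(\overline F/F)}\to\HH^3(F,\Gm).
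\end{equation}
Apply this to the generic fibre of $h$. Here the Galois group acts through $\Gamma$, and the last term vanishes by \eqref{eqn:H3}. We may therefore lift a finite set of representatives for $\sH^\Gamma/\sH_0$ and spread the lifts out over some $C$. Let $B$ be generated by their images in the Brauer group. The family $h$ becomes constant after pulling back to $H^1$, so the lifts restrict to the same representatives on every geometric fibre over $C$.

Choose $S_0$ so that a normal crossings compactification of $V^1$ has good reduction outside $S_0$. For $p\notin S_0$, the inertia group at $p$ then acts trivially on the $\ell$-primary part of $\sH$ for all $\ell\neq p$. Now let $d$ be as in the statement, and consider the Galois action on $\sH$ defined by $V^d$. Given $\ell$, choose a prime $p\notin S_0\cup\{\ell\}$ which ramifies in $\QQ(\sqrt d)$. Some element of the inertia group at $p$ acts on the $\ell$-primary part as $\iota$. It follows that the invariants for the twisted action are exactly $\sH^\Gamma$.

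Every element of $\Br V^d$ lifts to $\HH^2(V^d,\QQ/\ZZ(1))$. After subtracting an element of $B$, we may assume that the lift maps into $\sH_0$. The image of $\Pic V^d$ contains a finite index subgroup of $(\Pic\overline V{}^1)^\Gamma$. So $\sH_0$ comes from $\Pic V^d\otimes\QQ/\ZZ$, which maps to zero in $\Br V^d$. By \eqref{eqn:HS}, the remaining class is constant.
\end{proof}

\section{Choosing a fibre}\label{sec:fibre}

In this section $Y$ is any smooth geometrically integral variety over $\QQ$ with a morphism $h\colon Y\to\PP^1$. Let $M$ be a finite set of at least two closed points, and put $C=\PP^1\setminus M$ and $Y^0=h^{-1}(C)$. We assume that $Y^0\to C$ is smooth with geometrically integral fibres. For each $m\in M$ we assume given a component of $h^{-1}(m)$ of multiplicity $1$, whose field of constants $L_m$ satisfies $[L_m:k_m]\le2$. Choose a linear form $\lambda_m$ over the integers of $k_m$ which vanishes at $m$, and put
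\[
P_m=N_{k_m/\QQ}\lambda_m,\qquad\nu=\sum_{m\in M}\deg P_m.
\]
Fix a finite subgroup $B\subset\Br Y^0$ and a finite set of places $S_0\ni\infty$. Fix also an open set $\Omega=\prod_v\Omega_v$ which meets $Y(\Ad)^{\Br}$, with $\Omega_p=\mathcal Y(\ZZ_p)$ for $p\notin S_0$.

\subsection{Local conditions}

The following result is unconditional.

\begin{proposition}\label{prop:fibre}
There is an integer $N_0$, divisible by all primes up to $\nu+1$, with the following property. Let $N$ be a multiple of $N_0$, and let $\sigma_m\in\Gal(\Qbar/L_m)$ for $m\in M$. Then there exist
\begin{itemize}
\item a finite set $S\supset S_0$ containing the primes dividing $N$, and an integer $e_0\ge1$;
\item compact sets $Z_v\subset\Omega_v\cap Y^0(\QQ_v)$ for $v\in S$;
\item a non-empty open cone $W_\infty\subset\RR^2$, and non-empty open sets $W_p$ of primitive vectors in $\ZZ_p^2$ for the primes $p\in S$;
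\end{itemize}
such that the statements below hold. In them $\bs\in\ZZ^2$ is any vector lying in all the $W_v$, and $n_m$ is the prime-to-$S$ part of $|P_m(\bs)|$.
\begin{enumerate}
\item Each $P_m$ has constant sign on $W_\infty$ and constant finite valuation on $W_p$. If $p\nmid N$, then $W_p$ is stable under $\ZZ_p^*$. For each $m$, some prime in $S\setminus S_0$ divides $P_m(\bs)$ exactly once and divides no other $P_{m'}(\bs)$.
\item $n_m\equiv\omega(\sigma_m)\bmod N$.
\item Suppose that $n_m=p_mb_m^e$, where $e_0\mid e$, the $p_m$ are prime, and all the $p_m$ and $b_m$ are pairwise coprime. Suppose that each prime of $k_m$ dividing both $\lambda_m(\bs)$ and $b_m$ has a degree one extension to $L_m$. Then the fibre over $[\bs]$ has an adelic point $(y_v)\in\Omega$ which is orthogonal to $B$ and satisfies $y_v\in Z_v$ for $v\in S$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Step 1: residues.} Let $F_m$ be the function field of the chosen component above $m$. The residues $\partial_m\beta$, for $\beta\in B$, cut out a finite abelian extension $F_m'/F_m$. Let $E_m'$ be the Galois closure over $k_m$ of the field of constants of $F'_m$. It is abelian over $L_m$, since $[L_m:k_m]\le2$. Let $N_0$ be the product of the primes which are at most $\nu+1$ or ramify in some $E'_m$. Given $N$, put
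\[
E_m=E_m'(\mu_N),\qquad A_m=\Gal(E_m/L_m),\qquad G_m=\Gal(F_m'E_m/F_m).
\]
We write these two abelian groups additively, and take $e_0=2\prod_m|G_m|$. The field of constants of $F_m'E_m$ is $E_m$, and $G_m$ surjects onto $A_m$.

For all large $p$ we have the following.
\begin{enumerate}
\item[($\dagger$)] Let $\fw$ be a degree one place of $L_m$ above $p$, and let $\gamma\in G_m$ be any lift of its Frobenius element in $A_m$. Let $\bs\in\ZZ_p^2$ be primitive with $0<j=\fw(\lambda_m(\bs))<\infty$. Then there is $y_p\in\mathcal Y(\ZZ_p)$ above $[\bs]$ with $\inv_p\beta(y_p)=j\,\partial_m\beta(\gamma)$ for all $\beta\in B$.
\end{enumerate}
Indeed, by the geometric Chebotarev theorem, the reduction of the component at $\fw$ has an $\FF_p$-point with Frobenius $\gamma$. We may take this point in a fixed dense open subset on which $h$ is smooth and the cover is \'etale. It lifts to the fibre over $[\bs]$ by Hensel's lemma, and the invariant is given by \cite[Cor.~2.4.3]{Har94}.

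\emph{Step 2: the formal lemma.} Let $\psi=(\psi_m)$ be a collection of characters of the groups $\Gal(E_m/k_m)$. Consider
\[
\alpha_\psi(\bs)=\sum_m\Cor_{k_m/\QQ}(\psi_m,\lambda_m(\bs)).
\]
Multiplying $\bs$ by $u$ adds $(\bar\psi,u)$, where $\bar\psi=\sum_m\Cor_{k_m/\QQ}\psi_m$. The $\alpha_\psi$ with $\bar\psi=0$ therefore define elements of $\Br C$. Let $B'\subset\Br Y^0$ be generated by these and by $B$.

Harari's formal lemma states that the adelic points of $Y^0$ orthogonal to $B'$ are dense in the adelic points of $Y$ orthogonal to $B'\cap\Br Y$ (see \cite[\S2]{Har94}, and \cite[\S13.4]{CTS21} for non-proper $Y$). So we obtain $(y_v)\in\Omega\cap Y^0(\Ad)$ orthogonal to $B'$. Lift $h(y_v)$ to a vector $\bs_v$, primitive if $v$ is finite. The homomorphism $\psi\mapsto\sum_v\inv_v\alpha_\psi(\bs_v)$ factors through $\bar\psi$. By class field theory, we can make it zero by multiplying $(\bs_v)$ by an element of $\widehat\ZZ^*$.

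Choose a finite set $S_1\supset S_0$, containing the divisors of $N$, such that the following hold for $p\notin S_1$:
\begin{itemize}
\item $\prod_mP_m$ is separable modulo $p$ and is a unit at $\bs_p$;
\item ($\dagger$) holds, and $B$ vanishes on $\mathcal Y^0(\ZZ_p)$, which contains $y_p$;
\item every $\ZZ_p$-point of the model of $C$ lifts to $\mathcal Y^0(\ZZ_p)$.
\end{itemize}
The last condition can be arranged by the Lang--Weil estimates.

For $v\in S_1$, let $Z_v\subset\Omega_v\cap Y^0(\QQ_v)$ be a compact neighbourhood of $y_v$ on which $B$ is constant. Let $W_v$ be a small neighbourhood of $\bs_v$ which maps into $h(Z_v)$. We take it so small that the $\alpha_\psi$ and the signs or valuations of the $P_m$ are constant on it. The $\bar\psi$ are unramified at primes not dividing $N$. So we may enlarge $W_p$ to be stable under $\ZZ_p^*$ when $p\nmid N$, and enlarge $W_\infty$ to a cone.

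\emph{Step 3: auxiliary primes.} For each $m$, list every element of $A_m$ once. Add one further element so that the list sums to $-\sigma_m$. For each entry of each list, use Chebotarev's theorem to choose a new prime $p\notin S_1$ and a degree one place $\fw\mid p$ of $L_m$ with that Frobenius element. Let $W_p$ be the set of primitive vectors with $\fw(\lambda_m(\bs))=1$, and let $Z_p$ be the set of points of $\mathcal Y(\ZZ_p)$ above $W_p$. Let $S$ consist of $S_1$ and these primes. Then (1) holds.

Let $\bs\in\ZZ^2$ lie in all the $W_v$. By Step 2 and reciprocity, the prime-to-$S_1$ part of the ideal $(\lambda_m(\bs))$ has trivial Artin symbol in $\Gal(E_m/k_m)^{\rm ab}$. Its prime-to-$S$ part thus has symbol $\sigma_m$. Restricting to $\mu_N$ gives (2).

\emph{Step 4: the adelic point.} In the situation of (3), the vector $\bs$ is primitive, as $|M|\ge2$. Since $e_0\mid e$, the prime of $k_m$ dividing $p_m$ and $\lambda_m(\bs)$ has Artin symbol $\sigma_m$. It therefore lies below a degree one place $\fw_m$ of $L_m$.

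Let $\jmath$ generate $\Gal(L_m/k_m)$. The commutator subgroup of $\Gal(E_m/k_m)$ is $(1-\jmath)A_m$. So the Frobenius element of $\fw_m$ is $\sigma_m+(1-\jmath)a$ for some $a\in A_m$. Replace an auxiliary place with Frobenius $a$ by its conjugate under $\jmath$, which lies above the same prime of $k_m$. The Frobenius elements of $\fw_m$ and of the auxiliary places for $m$ now sum to zero. Choose lifts of them to $G_m$ which also sum to zero, and apply ($\dagger$). The resulting local points contribute zero in total to the pairing with $B$.

At the primes dividing $b_m$, ($\dagger$) gives points with zero invariants, because $e_0\mid e$. At $v\in S_1$, take any point of $Z_v$ above $[\bs]$; these places contribute zero in total by Step 2. At the remaining primes, take any point of $\mathcal Y^0(\ZZ_p)$ above $[\bs]$. This proves (3).
\end{proof}

\subsection{Prime values}

Keep the data of Proposition \ref{prop:fibre}, and let $S'\supset S$ be finite. For $p\in S'\setminus S$, let $W_p$ be a non-empty open set of primitive vectors on which each $P_m$ has constant finite valuation. We assume that $W_p$ is stable under a subgroup of $\ZZ_p^*$ with more than $\nu$ classes modulo $p$.

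Let $R\subset M$, possibly empty. For $m\in R$, we assume that $P_m$ is a unit on each of the new sets $W_p$, and that we are given $\varepsilon_m=\pm1$ and $w_m\ge1$ with
\begin{equation}\label{eqn:w}
\omega(\sigma_m)-\varepsilon_m\in w_m\widehat\ZZ^*,\qquad w_m\rad(N)\mid N.
\end{equation}

\begin{lemma}\label{lem:H}
Assume \textup{(H)}. There is $\bs\in\ZZ^2$, lying in $W_v$ for all $v\in S'$, such that the prime-to-$S'$ parts $p_m$ of $|P_m(\bs)|$ for $m\in M$, and the numbers $\ell_m=(p_m-\varepsilon_m)/w_m$ for $m\in R$, are distinct primes. They may be taken arbitrarily large.
\end{lemma}
\begin{proof}
Dividing $P_m$ by its constant sign and $S'$-part, we obtain a form $f_m$ whose value at an integer vector in all the $W_v$ is the prime-to-$S'$ part of $|P_m|$. For $m\in R$ put $g_m=(f_m-\varepsilon_m)/w_m$. These polynomials are distinct and irreducible over $\QQ$; for $g_m$, note that the curve $g_m=0$ has smooth projective closure.

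We claim that for every prime $p$, they are all units at some $\bs\in\ZZ_p^2$, with $\bs\in W_p$ if $p\in S'$. If $p\mid N$, this follows from Proposition \ref{prop:fibre}(2) and \eqref{eqn:w}. If $p\nmid N$, then $p>\nu+1$, and we can first choose $\bs$ with all the $f_m(\bs)$ units. At most $\nu$ classes $u\in\FF_p^*$ satisfy one of the congruences $f_m(u\bs)\equiv\varepsilon_m$. So a permitted rescaling proves the claim.

Write $\bs=\bs_0+\Lambda(z_1\mathbf e_1+z_2\mathbf e_2)$, where $\mathbf e_1,\mathbf e_2$ is a basis of $\ZZ^2$ with $\mathbf e_1\in W_\infty$. Here $\bs_0$ approximates the vectors just found at the primes of $S'$, and $\Lambda$ is a high power of the product of these primes. The $f_m$ and $g_m$ become elements of $\ZZ[z_1,z_2]$ whose product has no fixed prime divisor. Their leading coefficients in $z_1$ are positive constants.

After specialising $z_2$, the only possible fixed divisors are the primes which divide a leading coefficient or do not exceed the degree of the product. These are avoided by restricting $z_2$ to an arithmetic progression. By Hilbert's irreducibility theorem, some $z_2$ in this progression leaves the polynomials irreducible and distinct. Now apply (H) with $z_1$ large.
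\end{proof}

\section{Brauer--Manin obstruction}

\subsection{Torsion points}

Let $K=\QQ(\sqrt d)$ be a real quadratic field with character $\kappa$, and let $T$ be its norm one torus. The Galois group acts on $T(\Qbar)_{\rm tors}\cong\QQ/\ZZ$ through $\omega\kappa$. We call an extension of number fields $L/k$ \emph{admissible} if some $\sigma\in\Gal(\Qbar/L)$ fixes no torsion points of $T$ other than those in $T(k)$. With $w=|T(k)_{\rm tors}|$, this says that
\begin{equation}\label{eqn:adm}
\omega(\sigma)-\kappa(\sigma)\in w\widehat\ZZ^*.
\end{equation}

\begin{lemma}\label{lem:adm}
The extension $L/k$ is admissible in each of the following cases.
\begin{enumerate}
\item $L=k$ and $[k:\QQ]\le2$.
\item Some prime $p\ge5$ is ramified in $K$ and unramified in $L$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Regard $\kappa$ as a character of $\widehat\ZZ^*$. It is even, so $a\mapsto a\kappa(a)$ is an automorphism of $\widehat\ZZ^*$. The image of $\Gal(\Qbar/k)$ under $\omega\kappa$ is thus the kernel of a character $\psi$ of order at most $2$. We need $b\in\ker\psi$ with $b-1\in w'\widehat\ZZ^*$ for some $w'\mid w$.

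If $\psi$ is even, take $b=-1$. Otherwise we change one component of $-1$. If a prime $p\ge5$ divides the conductor, replace the component at $p$ by a unit of the opposite Legendre symbol which is not $1$ modulo $p$. If $8$ divides the conductor, replace the component at $2$ by $3$. In these cases $w'=2$. The remaining conductors are $3$ and $4$, for which $6\mid w$ and $4\mid w$ respectively. Here replace the component at $3$ by $4$, or the component at $2$ by $5$, respectively.

(2) Choose $\sigma$ in an inertia group at $p$, such that the component of $\omega(\sigma)$ at $p$ is a quadratic non-residue different from $-1$ modulo $p$. Its other components are $1$, and $\kappa(\sigma)=-1$. So $\sigma$ fixes only $\pm1$.
\end{proof}

\subsection{Constant torus}

The next theorem contains the main arithmetic argument.

\begin{theorem}\label{thm:constant}
Assume \textup{(H)}. Let $V$ be an affine conic bundle with a cross. Suppose that $\delta=d\rho^2$, where $d$ is a positive non-square integer and $\rho$ is separable. Suppose that $L_m/k_m$ is admissible for each root $m$ of $\rho$. Then $V(\QQ)$ is dense in $V(\Ad)_\bullet^{\Br}$.
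\end{theorem}

\begin{proof}
Let $\Omega=\prod_v\Omega_v$ be a basic open set which meets $V(\Ad)^{\Br}$, with $\Omega_\infty$ a connected component. We must find a rational point in $\Omega$. Let $R$ be the set of roots of $\rho$, and fix a closed point $o\notin R$ lying below a cross. Then $K\subset L_o$. Let $\bo\in k_o^2$ be a non-zero vector representing $o$. We use the linear forms $\lambda_m$ of \S\ref{sec:fibre}.

Let $\widehat T$ be the character module of $T$. By Nakayama--Tate duality \cite[I.4]{Mil}, the sum of the local cup products identifies $\HH^2(\QQ,\widehat T)$ with the group of continuous characters of finite order of $T(\Ad)/T(\QQ)$. Here we use that $T$ has a cyclic splitting field, so that its Tate--Shafarevich group vanishes.

\emph{Step 1: characters varying with the fibre.} For $m\in R$ put $w_m=|T(k_m)_{\rm tors}|$, and let $w$ be a common multiple of the $w_m$. Over $k_m$ we have $T[w_m]\cong\ZZ/w_m\ZZ$. Dually, we obtain an injection $\zeta_m\colon\mu_{w_m}\to\widehat T\otimes\QQ/\ZZ$ of Galois modules over $k_m$.

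Let $F\supset\QQ$ be a field, and let $\bs\in F^2$ satisfy $\rho(\bs)\ne0$. Apply $\zeta_m$ to the Kummer class of $\lambda_m(\bs)$, and corestrict from $k_m\otimes F$ to $F$. This defines
\[
\chi_m(\bs)\in\HH^1(F,\widehat T\otimes\QQ/\ZZ)=\HH^2(F,\widehat T).
\]
Put
\[
\Xi=\HH^2(\QQ,\widehat T)\oplus\bigoplus_{m\in R}\ZZ/w_m\ZZ.
\]
For $\chi=(\chi_0,(a_m))\in\Xi$, write $\chi(\bs)=\chi_0+\sum_ma_m\chi_m(\bs)$.

By the projection formula, $\chi(u\bs)-\chi(\bs)$ is the image of the Kummer class of $u$ under a homomorphism of Galois modules over $\QQ$,
\[
\wt(\chi)\colon\mu_w\to\widehat T\otimes\QQ/\ZZ.
\]
It is the sum of the traces of the $a_m\zeta_m$, each composed with $\mu_w\to\mu_{w_m}$. Define
\[
\Xi^{\rm nr}=\{\chi\in\Xi:\ \wt(\chi)=0,\ \ \chi(\bo)=0\text{ in }\HH^2(L_o,\widehat T)\}.
\]
This group is finite. Indeed $L_o$ splits $T$, so the restriction map $\HH^2(\QQ,\widehat T)\to\HH^2(L_o,\widehat T)$ has finite kernel by inflation--restriction.

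\emph{Step 2: Brauer classes.} If $\chi\in\Xi^{\rm nr}$, then $\chi(\bs)$ depends only on $[\bs]$, and defines a class in $\HH^2(\QQ(\tau),\widehat T)$. Over a small open $C\subset\PP^1$, the $T$-torsor $\pi\colon V^0\to C$ gives an exact sequence
\[
0\to\Gm\to\pi_*\Gm\to\widehat T\to0.
\]
By \eqref{eqn:H3}, after shrinking $C$ each of our finitely many classes lifts to $\HH^2(C,\pi_*\Gm)$. Let $\beta_\chi$ be the image of the lift in $\Br V^0$.

An invertible function $u$ on a geometric fibre satisfies $u(ty)=\widehat u(t)u(y)$, where $\widehat u$ is its image in $\widehat T$. Consequently, for $y\in V^0(\QQ_v)$ above $[\bs]$ and $t\in T(\QQ_v)$, we have
\begin{equation}\label{eqn:translate}
\beta_\chi(ty)=\beta_\chi(y)+t\cup\chi(\bs).
\end{equation}
Let $B$ be generated by the $\beta_\chi$. We may assume that $M=\PP^1\setminus C$ has at least two points and contains $R\cup\{o\}$.

\emph{Step 3: fixing the local data.} Apply Proposition \ref{prop:fibre} to $V\to\PP^1$, with the following choices. The set $S_0$ contains the primes excluded in Lemma \ref{lem:action}, those dividing $2dw$, and those modulo which $\rho\prod_{m\in M\setminus R}P_m$ is inseparable. It also contains the primes ramified in the $k_m$, and those needed to make $\rho$ a unit multiple of $\prod_{m\in R}P_m$. For $m\in R$, choose $\sigma_m$ satisfying \eqref{eqn:adm} and put $\varepsilon_m=\kappa(\sigma_m)$. For the other $m$, take $\sigma_m=1$. Choose $N$ divisible by $4dN_0$, with $w\rad(N)\mid N$. Then \eqref{eqn:w} holds.

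For each prime $p\in S$, choose a compact open subgroup $\sK_p$ of the $w$th powers in $T(\QQ_p)$, so small that $\sK_pZ_p\subset\Omega_p$. Let $\sK_\infty$ be the identity component of $T(\RR)$, and put
\[
\sK^0=\prod_{v\in S}\sK_v\times\prod_{p\notin S}T(\ZZ_p).
\]
The group $T(\Ad)/T(\QQ)\sK^0$ is finite. Let $\Xi_S\subset\Xi$ be the direct sum of its character group and $\bigoplus_{m\in R}\ZZ/w_m\ZZ$. Let $e$ be a common multiple of $e_0$, $w$ and $|\Xi_S|$. As $K$ is real, we may also fix a unit
\[
\eta\in T(\QQ)\cap\sK^0
\]
of infinite order.

\emph{Step 4: primes of degeneration.} For each $\chi\in\Xi_S\setminus\Xi^{\rm nr}$, we choose a large prime $q=q_\chi\notin S$, a degree one place $\fw\mid q$ of $L_o$, and $u\in\ZZ_q^*$. We require $\chi(u\bo)$ to be a non-zero unramified element of
\[
\HH^2(\QQ_q,\widehat T)\cong\HH^1(\QQ_q,\QQ/\ZZ),
\]
where $L_o$ is embedded in $\QQ_q$ via $\fw$.

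There are infinitely many such $q$. If $\wt(\chi)=0$, then $\chi(\bo)$ is a non-zero character of $\Gal(\Qbar/L_o)$; take $u=1$ and apply Chebotarev's theorem. If $\wt(\chi)\neq0$, take $q$ completely split in $L_o(\mu_w)$ and in the field cut out by $\chi(\bo)$, and let $u$ be a primitive root modulo $q$.

We take the $q_\chi$ distinct, with $q_\chi>e\nu+1$, and such that $\lambda_m(\bo)$ is a unit above $q_\chi$ for $m\in R$. Define
\[
W_q=\{\bs\in\ZZ_q^2:\ \fw(\lambda_o(\bs))=e,\ \ \bs\equiv a^eu\bo\bmod q\text{ for some }a\in\ZZ_q^*\}.
\]
This set is stable under the $e$th powers in $\ZZ_q^*$. For $\bs\in W_q$ and $m\in R$, the ratio $\lambda_m(\bs)/\lambda_m(u\bo)$ is a $w$th power in $(k_m\otimes\QQ_q)^*$. Hence $\chi(\bs)=\chi(u\bo)$ over $\QQ_q$. With $\varpi_q$ as in Lemma \ref{lem:action}, we deduce that
\begin{equation}\label{eqn:flip}
\varpi_{q_\chi}\cup\chi(\bs)\ne0\qquad\text{for }\bs\in W_{q_\chi}.
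\end{equation}

Now apply Lemma \ref{lem:H}, with $S'$ the union of $S$ and the $q_\chi$. We obtain $\bs\in\ZZ^2$ and primes $p_m$, $\ell_m$. We take them so large that $\ell_m>w$ and $\eta^{w}\not\equiv1\bmod p_m$ for $m\in R$. By Proposition \ref{prop:fibre}(2) we have $\kappa(p_m)=\varepsilon_m$, so
\begin{equation}\label{eqn:order}
T(\FF_{p_m})\text{ is cyclic of order }w_m\ell_m\qquad(m\in R).
\end{equation}
Proposition \ref{prop:fibre}(3) applies, with $b_o=\prod q_\chi$ and all other $b_m=1$. It gives an adelic point $y\in\Omega$ on the fibre over $[\bs]$, orthogonal to $B$, with $y_v\in Z_v$ for $v\in S$.

\emph{Step 5: the class group of the fibre.} Let $\sK$ be obtained from $\sK^0$ by replacing $T(\ZZ_{p_m})$ with the kernel of reduction, for each $m\in R$. By Lemma \ref{lem:action} we have $\sK y\subset\Omega$. Consider the finite group
\[
G=T(\Ad)/T(\QQ)\sK.
\]
We claim that \emph{every character of $G$ equals $\chi(\bs)$ for some $\chi\in\Xi_S$}.

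Let $\psi$ be a character of $G$. For $m\in R$, its restriction to $T(\ZZ_{p_m})$ is a character $\psi_m$ of $T(\FF_{p_m})$. As $\eta\in T(\QQ)\cap\sK^0$, we have $\sum_{m\in R}\psi_m(\eta)=0$. The $\ell_m$ are distinct and prime to $w$, so by \eqref{eqn:order} the $\ell_m$-primary part of $\psi_m$ vanishes on $\eta$. But the order of $\eta$ modulo $p_m$ is divisible by $\ell_m$. Therefore $w_m\psi_m=0$.

On the other hand, the character $\chi_m(\bs)$ is killed by $w$, so it is trivial on $\sK_v$ for $v\in S$. For $p\notin S\cup\{p_m\}$ it is trivial on $T(\ZZ_p)$, since $\lambda_m(\bs)$ is a unit above $p$. Above $p_m$, the element $\lambda_m(\bs)$ has valuation $1$ at one place of degree one and is a unit at the others. By the formula for the tame symbol, the restriction of $\chi_m(\bs)$ to $T(\ZZ_{p_m})$ is thus the composite
\[
T(\ZZ_{p_m})\to T(\FF_{p_m})/w_m\cong\HH^1(\FF_{p_m},T[w_m])\cong\ZZ/w_m\ZZ,
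\]
up to sign. It has order exactly $w_m$. So for suitable $a_m$, the character $\psi-\sum_ma_m\chi_m(\bs)$ is trivial on $\sK^0$. This proves the claim. In particular $e$ kills $G$.

\emph{Step 6: conclusion.} The Hasse principle for conics gives a rational point $y_0$ on the fibre over $[\bs]$. Write $y=ty_0$ with $t\in T(\Ad)$. Let $G'\subset G$ be generated by the ideles $\varpi_{q_\chi}$.

By Step 5 and \eqref{eqn:flip}, a character of $G/G'$ has the form $\chi(\bs)$ with $\chi\in\Xi^{\rm nr}$. Both $y$ and $y_0$ are orthogonal to $\beta_\chi$, so this character vanishes on $t$ by \eqref{eqn:translate}. Hence the class of $t$ lies in $G'$, and there are integers $j_q$, one for each $q=q_\chi$, with
\[
t\prod_q\varpi_q^{j_q}\in T(\QQ)\sK.
\]
We are free to change each $j_q$ by a multiple of $e$. By Lemma \ref{lem:action}(3), we may thus arrange that $y'=\prod_q\varpi_q^{j_q}y$ is integral at every $q_\chi$. Then $\sK y'\subset\Omega$ by Lemma \ref{lem:action}(1). The set $\sK y'$ meets $T(\QQ)y_0$, so $\Omega$ contains a rational point.
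\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}

The closure of $U_0$ contains an arc of $D(\RR)$. Hence $\delta>0$ on a non-empty open subset of $U_0$.

In case (I) of \eqref{eqn:cases}, this gives $d>0$. The fibres above the roots of $Q$ are parabolas, so the extensions $L_m/k_m$ are admissible by Lemma \ref{lem:adm}(1). The result is then a special case of Theorem \ref{thm:constant}.

In case (II), let $\Omega=U_0\times\prod_p\Omega_p$ be a basic open set which contains a point $(x_v)\in U(\Ad)^{\Br}$. Let $g\colon Y\to U$ and $h\colon Y\to\PP^1$ be as in \S\ref{sec:twists}. Moving $x_\infty$ within $U_0$, we may assume that $Q(\pi(x_\infty))>0$ and that the section $\mathfrak s$ is defined at $x_\infty$. By Lemma \ref{lem:Y}, the point $(x_v)$ lifts to a point of $Y(\Ad)^{\Br}$ with real component $\mathfrak s(x_\infty)$. Thus $Y(\Ad)^{\Br}$ meets the open set
\[
\Omega'=\{y\in Y(\Ad):\ g(y)\in\Omega,\ \ Q(h(y_\infty))>0\}.
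\]

Take $C$, $B$ and $S_0$ from Proposition \ref{prop:spec}, shrinking $C$ so that it omits at least two closed points. Enlarge $S_0$ to contain $2$, $3$ and the primes which ramify in the fields $L_m$ attached to the fibres of $U$ over the roots of $Q$. We also assume that, outside $S_0$, the form $Q$ is a unit multiple of the product of the corresponding $P_m$.

Apply Proposition \ref{prop:fibre} to $h$ and $\Omega'$, with all $\sigma_m=1$, and then Lemma \ref{lem:H} with $S'=S$ and $R=\emptyset$. We obtain $\bs\in\ZZ^2$ with $d=Q(\bs)>0$, and an adelic point $y\in V^d(\Ad)$ which maps into $\Omega$ and is orthogonal to $B$.

Let $m$ be a root of $Q$. The integer $d$ has valuation $1$ at $p_m$, and at the prime of $S\setminus S_0$ supplied by Proposition \ref{prop:fibre}(1). So $K=\QQ(\sqrt d)$ is a real quadratic field ramified at two primes outside $S_0$. By Proposition \ref{prop:spec}, the point $y$ is orthogonal to all of $\Br V^d$.

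The conic $H^d$ has the rational point $(\bs,1)$. Hence $V^d\to H^d\cong\PP^1$ is an affine conic bundle with a cross, and with discriminant $d(lr)^2$. The zeros of $l$ have degree at most $2$ and lie below parabolas, so Lemma \ref{lem:adm}(1) applies to them. At the zeros of $r$, the fields $L_m$ are those of $U$, so Lemma \ref{lem:adm}(2) applies. Theorem \ref{thm:constant} now gives a rational point of $V^d$ arbitrarily close to $y$ in $V^d(\Ad)_\bullet$. Its image is a rational point of $U$ in $\Omega$. \qed

\subsection{Proof of Theorem \ref{thm:cubic}}

The planes through the line give a conic bundle on $X$ with five geometric singular fibres, and $D\in|-K_X|$. It remains to check the real condition in Theorem \ref{thm:main}.

Move the node of $D$ to $(0:0:1:0)$. As $X$ is smooth there, $U$ has an equation
\[
z^2+a(x,y)z+b(x,y)=0,\qquad\deg a=2,\quad\deg b=3.
\]
The involution $z\mapsto-a(x,y)-z$ is an automorphism of $U$. The node lies on no line of $X$, because its tangent section $D$ is irreducible. So the blow-up $\widetilde X$ of $X$ at the node is a finite double cover of $\PP^2$, and the involution extends to $\widetilde X$. It exchanges the exceptional curve with the strict transform of $D$.

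These two curves form the complement of $U$ in $\widetilde X$, and they cross normally. The closure in $\widetilde X(\RR)$ of a non-compact component $U_0$ therefore contains an arc of one of them. Thus Theorem \ref{thm:main} applies either to $U_0$ or to its image under the involution. The conclusion is invariant under automorphisms of $U$. \qed

\subsection{Proof of Corollary \ref{cor:cubic}}

The set $U(\RR)$ has finitely many components, and the compact ones contain finitely many integer points. So (1) implies (2).

Assume (2), and choose a point $(x_v)$ in the given set. By Proposition \ref{prop:finite}, there is a finite set $S$ such that $\sU$ is smooth outside $S$, and such that a finite set of representatives for $\Br U/\Br\QQ$ vanishes on $\sU(\ZZ_p)$ for all $p\notin S$. The components $x_p\in\sU(\ZZ_p)$ with $p\notin S$ can then be changed at will without leaving the Brauer--Manin set. By Theorem \ref{thm:cubic}, the set $\sU(\ZZ)$ is dense in $\prod_{p\notin S}\sU(\ZZ_p)$. Hensel's lemma now gives (3).

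Finally, (3) implies (1), since $|\sU(\FF_p)|$ is unbounded by the Lang--Weil estimates. \qed

\end{document}
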